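# Nonorientable edge-transitive embeddings of complete bipartite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kwak and Kwon classified the nonorientable regular embeddings of $K_{n,n}$. We determine all pairs $(m,n)$ for which $K_{m,n}$ has a nonorientable edge-transitive embedding. We classify and count the nonorientable embeddings of $K_{m,n}$ that have the largest possible number, $2mn$, of colour-preserving automorphisms. We show that the Kwak–Kwon theorem remains true when "regular" is weakened to "arc-transitive". Finally, we classify the nonorientable regular embeddings of complete multipartite graphs.

## 1. Introduction

Embeddings, or *maps*, are cellular embeddings in closed surfaces. A map is *regular*, *arc-transitive* or *edge-transitive* if its automorphism group is transitive on flags, arcs or edges, respectively.

### Known results

**Theorem (Kwak and Kwon [11]).** *The graph $K_{n,n}$ has a nonorientable regular embedding if and only if $n=2p_1^{a_1}\cdots p_k^{a_k}$ with distinct primes $p_i\equiv\pm1\pmod 8$. There are then exactly $2^k$ such embeddings.*

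To our knowledge, this is still the strongest classification of symmetric nonorientable embeddings of complete bipartite graphs.

More is known on orientable surfaces. Jones [9] classified the orientably regular embeddings of $K_{n,n}$, and Du and Zhang [2] those of complete multipartite graphs. Orientable edge-transitive embeddings of $K_{m,n}$ are studied in [3, 4, 12]. For complete graphs, Jones [10] completed the classification of all edge-transitive embeddings, building on work of Biggs, James and Wilson.

The abstract groups involved have also been studied. Exact products of a dihedral group and a core-free cyclic group are classified in [1, 5], and products of two dihedral groups are treated in [6, 7]. We do not use these classifications. Our Lemma 3.1 is of the same kind as [1, Theorem 1.1], and we claim no novelty for it.

### New results

Colour $K_{m,n}$ so that black vertices have valency $m$ and white vertices have valency $n$.

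**Theorem 1.** *The graph $K_{m,n}$ has a nonorientable edge-transitive embedding if and only if, after possibly interchanging $m$ and $n$, one of the following holds:*

- (a) *$4\mid m$ and $4\mid n$;*
- (b) *$m=n\equiv2\pmod4$;*
- (c) *$m=4h$ and $n=2hk$, where $h,k$ are odd and coprime;*
- (d) *$m\in\{4,8\}$ and $n\equiv3\pmod6$;*
- (e) *$4\mid m$, $32\nmid m$, and $n\equiv6\pmod{12}$.*

*In particular, $K_{n,n}$ has such an embedding if and only if $n$ is even.*

Call an embedding of $K_{m,n}$ *side-transitive* if its colour-preserving automorphisms are transitive on the $2mn$ sides of edges. Equivalently, it is the bipartite map of a regular hypermap. Every regular embedding of $K_{n,n}$ is side-transitive. For $m\ne n$, side-transitivity is the highest possible symmetry.

**Theorem 2.** *Up to interchanging colours, the nonorientable side-transitive embeddings of complete bipartite graphs are the maps in Families A and B of Section 4. Their number for $K_{m,n}$, up to colour-preserving isomorphism, is as follows, where $\varphi$ is Euler's function.*

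| Parameters | Number |
|---|---|
| $m=n=2h$, $h$ odd | $\varphi(h)$ |
| $\{m,n\}=\{3j,4\}$, $j$ odd | $2$ |
| $\{m,n\}=\{3j,4\}$, $j$ even | $4$ |
| $\{m,n\}=\{6j,4k\}$, $j,k$ odd, $k>1$ | $2$ |
| all other pairs | $0$ |

**Theorem 3.** *Every nonorientable arc-transitive embedding of $K_{n,n}$ is regular. Thus the Kwak–Kwon theorem holds verbatim for arc-transitive embeddings.*

The analogue of Theorem 3 for complete graphs is false [10].

**Theorem 4.** *Let $r\ge3$ and $n\ge2$. The complete multipartite graph with $r$ parts of size $n$ has a nonorientable regular embedding if and only if $r=3$. The embedding is then unique: it is the Petrie dual of the Fermat triangulation of $K_{n,n,n}$.*

Theorem 1 decides existence only. We do not enumerate the edge-transitive embeddings that are not side-transitive. The proofs do not use the Kwak–Kwon theorem, which is recovered in Section 4.

## 2. Maps and factorisations

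We use the standard encoding of a properly 2-coloured map as a hypermap [14]. Let $\Omega$ be the set of sides of edges. The involution $\tau$ interchanges the two sides of each edge. The involution $\rho_\bullet$ takes a side to the next side of the same face at its black end, and $\rho_\circ$ does the same at its white end. Conversely, every transitive triple of fixed-point-free involutions on a finite set defines a coloured map.

Edges, black vertices, white vertices and faces are the orbits of
$$\langle\tau\rangle,\qquad \langle\tau,\rho_\bullet\rangle,\qquad\langle\tau,\rho_\circ\rangle,\qquad\langle\rho_\bullet,\rho_\circ\rangle .$$
The map is orientable if and only if some function $o:\Omega\to\{\pm1\}$ changes sign under each of the three involutions.

The colour-preserving automorphism group is the centraliser of these involutions, and it is semiregular on $\Omega$. So if it is transitive on the edges of $K_{m,n}$, its order is $mn$ or $2mn$.

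### Order $mn$

A *signed group* is a finite group $A$ with a homomorphism $\omega_A:A\to\{\pm1\}$, of one of two kinds:

- *cyclic*: $A$ is cyclic and $\omega_A$ is trivial;
- *dihedral*: $A$ is generated by two involutions, possibly equal, both of sign $-1$.

The kernel of $\omega_A$ is cyclic, and its elements are *rotations*. The other elements are *reflections*; they are involutions that invert every rotation.

A factorisation $G=AB$ is *exact* if $A\cap B=1$. An exact factorisation into signed groups is *twisted* if no homomorphism $G\to\{\pm1\}$ extends both $\omega_A$ and $\omega_B$. Its *type* is $(|A|,|B|)$.

**Lemma 2.1.** *A group $G$ acts by colour-preserving automorphisms, regularly on edges, on some nonorientable embedding of $K_{m,n}$ if and only if $G$ has a twisted factorisation of type $(m,n)$. The factors are the stabilisers of the ends of an edge, and their signs record the effect on local orientation.*

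*Proof.* Identify $\Omega$ with $G\times\{\pm1\}$, where $G$ acts on the left and $\tau(g,\epsilon)=(g,-\epsilon)$. A fixed-point-free involution $\rho_\bullet$ commuting with $G$ has one of the forms
$$(g,\epsilon)\mapsto(gx^\epsilon,-\epsilon),\qquad (g,\epsilon)\mapsto(gs_\epsilon,\epsilon),$$
where $x$ is any element and $s_+,s_-$ are any involutions. Let $A$ be the cyclic signed group $\langle x\rangle$ or the dihedral signed group $\langle s_+,s_-\rangle$, respectively. Define $B$ from $\rho_\circ$ in the same way.

The edges are the elements of $G$, and the vertices are the cosets $gA$ and $gB$. The graph is therefore $K_{|A|,|B|}$ exactly when $G=AB$ is exact. An orientation is unique up to sign, so it has the form $o(g,\epsilon)=\pm\epsilon\,\omega(g)$ for a homomorphism $\omega$. Such a function is an orientation exactly when $\omega$ extends $\omega_A$ and $\omega_B$. ∎

### Order $2mn$

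An *$(m,n)$-triple* $(G;x,y,t)$ consists of a group $G$ of order $2mn$, elements $x,y$ of orders $m,n$, and an involution $t$ inverting both, such that
$$G=\langle x\rangle\langle y\rangle\langle t\rangle .$$
Each element then has a unique expression $x^iy^jt^\epsilon$.

Take $\Omega=G$, and let $\tau,\rho_\bullet,\rho_\circ$ be right multiplication by $t,xt,yt$. This gives a bijection between isomorphism classes of $(m,n)$-triples and of side-transitive coloured embeddings of $K_{m,n}$. Under this bijection:

- the map is nonorientable if and only if $G=\langle x,y\rangle$, in which case we call the triple nonorientable;
- the faces have length $2|xy^{-1}|$;
- the map is regular if and only if $(G;x,y,t)\cong(G;y,x,t)$.

## 3. Group-theoretic tools

All groups are finite. A group is *2-nilpotent* if it has a normal 2-complement. We write $\Phi$ for the Frattini subgroup, $D_8$ for the dihedral group of order 8, and $g_p$ for the $p$-part of an element or integer. Besides standard facts such as coprime action and the Frattini argument, we use the following.

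**(F1)** If $G=AB$, and each of $A,B$ has a cyclic subgroup of index at most 2, then $G$ is soluble (Monakhov [13]).

**(F2)** If $G=AB$ is soluble, then for each set of primes there are Hall subgroups of $A$ and $B$ whose product is a Hall subgroup of $G$ [8, VI.4.6].

**(F3)** A product of two cyclic groups is supersoluble [8, VI.10.1]. It therefore has a Sylow tower, is 2-nilpotent, and has a normal Sylow subgroup for its largest prime divisor.

**(F4)** For odd $p$, a $p$-group that is a product of two cyclic groups is metacyclic, and hence regular. So its elements of order dividing $p^i$ form a subgroup [8, III.11.5, III.10.2, III.10.5].

**Notation.** Suppose $G=AB$, with each factor cyclic or dihedral. Denote their rotation subgroups by $X=\langle x\rangle$ and $Y=\langle y\rangle$. Write
$$x=u\xi,\qquad y=v\eta,$$
where $u,v$ are the odd parts and $\xi,\eta$ are the 2-parts. By (F1) and (F2), $H=\langle u\rangle\langle v\rangle$ is a Hall $2'$-subgroup of $G$. Likewise $P=A_2B_2$ is a Sylow 2-subgroup of $G$, for suitable Sylow 2-subgroups $A_2\le A$ and $B_2\le B$.

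**The modules $W_p$.** Let $K=\langle a\rangle\langle b\rangle$ be a normal subgroup of some group $G$. Its Sylow tower is $G$-invariant, and the $p$-factor of the tower is isomorphic to $\langle a_p\rangle\langle b_p\rangle$. Let $W_p(K)$ be the Frattini quotient of that factor. It is an $\mathbb F_pG$-module spanned by the images of $a_p$ and $b_p$. If $\langle a\rangle\cap\langle b\rangle=1$ and $a_p\ne1$, then the image of $a_p$ is nonzero, since otherwise $b_p$ would generate the factor.

**Lemma 3.1.** *Let $G=AB$, not necessarily exact, with each factor cyclic or dihedral. Suppose that both factors are dihedral or that $4\nmid|B|$. If $G$ is not 2-nilpotent, then $G$ has a quotient $A_4$ or $S_4$.*

*Proof.* The hypotheses pass to quotients, if we count the trivial group as dihedral. So assume every proper quotient is 2-nilpotent. Then $G$ has a unique minimal normal subgroup $V$, this is an elementary abelian 2-group, and $VH\trianglelefteq G$.

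The subgroup $C_V(H)=V\cap Z(VH)$ is normal in $G$. It is not $V$, because $H$ is not normal. Hence $C_V(H)=1$, and the Frattini argument gives $G=V\rtimes M$ with $M=N_G(H)$. The group $M$ acts faithfully and irreducibly on $V$, so it has no nontrivial normal 2-subgroup. We have $|V|\ge4$, and it suffices to prove $|V|=4$.

The normal subgroups $A\cap V$ and $\langle u\rangle$ of $A$ commute. Therefore
$$u\ne1\ \Rightarrow\ |A\cap V|\le2,\qquad C_V(u)=1\ \Rightarrow\ A\cap V=1. \tag{1}$$
The same holds for $B$ and $v$.

Suppose $|V|=8$. An irreducible soluble subgroup of $\mathrm{GL}_3(2)$ has order 7 or 21, so $P=V$. One factor contains an element of order 7 and meets $V$ trivially by (1). The other factor then contains $V$, which is impossible.

Now suppose $|V|\ge16$. If $4\nmid|B|$, then $|V|\le2|V\cap A|\le8$. So both factors are dihedral. Thus $G$ is generated by involutions, and $P\ne V$.

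The group $A$ acts triangularly on each $W_p(HV/V)$. So the 2-element $\xi^2\in A'$ acts unipotently, and hence trivially. By coprime action, $\xi^2$ centralises $HV/V$. The centraliser of $HV/V$ in $P/V$ is a normal 2-subgroup of $G/V$, and so is trivial. Thus $\xi^2\in V$, and likewise $\eta^2\in V$. Consequently $|A_2|,|B_2|\le8$. Since $|P|\ge32$, we may assume $|A_2|=8$.

If $|P:V|=2$, then $|A\cap V|\ge4$, so $u=1$ and $H=\langle v\rangle$. By (1), $B\cap V=1$. This gives $|B_2|\le 2$ and $|P|\le16$, a contradiction.

It remains to consider $|V|=16$, $|P|=64$ and $|A_2|=|B_2|=8$. Both factors meet $V$ nontrivially, so neither $u$ nor $v$ generates $H$. Hence $u\ne1$, $|A\cap V|=2$ and $P=VA_2$.

The order of $H$ divides 315, the odd part of $|\mathrm{GL}_4(2)|$. It is not divisible by 7: otherwise the normal Sylow 7-subgroup of $H$ would have a one-dimensional fixed space invariant under $M$. So $|H|$ divides 45, and $H$ is abelian. But then $C_V(u)$ is a nontrivial proper subgroup of $V$ normalised by $V$, $A_2$ and $H$, and hence by $G$. This is a contradiction. ∎

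## 4. Proof of Theorem 2

### 4.1 The two families

**Family A.** Let $h$ be odd and $\alpha\in\mathbb Z_h^\times$, and put $\beta=2/\alpha$. On $H=\langle u\rangle\times\langle v\rangle\cong\mathbb Z_h^2$ define
$$u^\xi=u,\quad v^\xi=u^\alpha v^{-1},\qquad u^\eta=u^{-1}v^\beta,\quad v^\eta=v. \tag{2}$$
For arbitrary $\alpha,\beta$, these endomorphisms satisfy
$$\xi^2=\eta^2=1,\qquad \xi\eta+\eta\xi=\alpha\beta-2. \tag{3}$$
So (2) defines an action of $D_8=\langle\xi,\eta\rangle$ in which $t=(\xi\eta)^2$ inverts $H$.

In $G=H\rtimes D_8$ put $x=u\xi$ and $y=v\eta$. These elements generate $G$ and are inverted by $t$. The subgroups $\langle x,t\rangle$ and $\langle y,t\rangle$ have order $4h$ and meet in $\langle t\rangle$. We obtain a nonorientable $(2h,2h)$-triple $\mathcal A(h,\alpha)$. The triple determines $\alpha$ through (2), so these $\varphi(h)$ triples are pairwise nonisomorphic.

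**Family B.** Let $3\mid m$, and let $D=\langle x,t\rangle$ be dihedral of order $2m$ with $|x|=m$. Choose an odd $k$ and $z\in\langle x\rangle$ such that
$$z^2=1,\qquad\text{and if $k>1$, then $m\equiv2\ (\mathrm{mod}\ 4)$ and $z\ne1$.} \tag{4}$$
Let $D$ act on $V=C_2^2$ through $D/\langle x^3\rangle\cong\operatorname{Aut}V$. Let both $x$ and $t$ invert a cyclic group $\langle v\rangle$ of order $k$. Choose one of the two elements $w\in V$ with $w^t\ne w$, and set
$$G=(V\times\langle v\rangle)\rtimes D,\qquad y=wvzt.$$

The element $z$ centralises $V$ and inverts $v$. Hence $(yt)^2=1$ and $y^2=ww^tv^2$. It follows that $|y|=4k$ and $\langle y\rangle\cap D=1$, so we have an $(m,4k)$-triple.

A homomorphism $G\to\{\pm1\}$ with $x\mapsto1$ and $t\mapsto-1$ kills $V\times\langle v\rangle\le G'$, and so sends $y$ to $-1$. Thus the triple is nonorientable.

Different choices give nonisomorphic triples. First, $z=1$ exactly when $yt$ lies in the subgroup generated by the elements of odd order. Second, $(xy^{-1})^2=w^{xt}w$, so one choice of $w$ gives quadrilateral faces and the other gives octagonal faces.

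These families and their colour reversals give the numbers in Theorem 2. It remains to show that there are no other triples.

### 4.2 Completeness

Let $(G;x,y,t)$ be a nonorientable $(m,n)$-triple. Use the notation of Section 3, with $A=\langle x,t\rangle$ and $B=\langle y,t\rangle$. Since $(u^iv^j)^t=u^{-i}v^{-j}$, the involution $t$ acts on $H$ without nontrivial fixed points. Therefore
$$H=\langle u\rangle\times\langle v\rangle,\quad\text{and $t$ inverts $H$.} \tag{5}$$

**Case I: $G$ is 2-nilpotent.** The 2-group $S=G/H$ carries a nonorientable $(m_2,n_2)$-triple.

Suppose $t\notin\Phi(S)$. Then $t$ and one of $x,y$ generate $S$, say $S=\langle x,t\rangle$. Comparing orders gives $n_2=1$. Hence $S=\langle x,y\rangle=\langle x\rangle$, contrary to $|S|=2m_2$.

So $t\in\Phi(S)$, and $S=\langle xt,yt\rangle$ is dihedral. Its Frattini subgroup is cyclic, so $t$ is central. Thus $x^2=y^2=1$ in $S$, and $|S|\le8$. Since $\Phi(S)\ne1$, we get $S\cong D_8$, with $t=(xy)^2$ in $S$.

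Hence $m=2h$ and $n=2h'$ with $h,h'$ odd. The involutions $\xi,\eta$ lie in $C_G(t)$, which meets $H$ trivially. Therefore $G=H\rtimes\langle\xi,\eta\rangle$ and $t=(\xi\eta)^2$.

By (5), $\xi\eta=-\eta\xi$ as endomorphisms of $H$. So $\eta$ interchanges the $+1$ and $-1$ eigenspaces of $\xi$, and $|C_H(\xi)|^2=hh'$. Since $u\in C_H(\xi)$, we get $h\le h'$. By symmetry, $h=h'$.

Thus $C_H(\xi)=\langle u\rangle$ and $\xi$ inverts $H/\langle u\rangle$. The corresponding statements hold for $\eta$ and $v$. The action therefore has the form (2), and (3) gives $\alpha\beta=2$. The triple belongs to Family A.

**Case II: $G$ is not 2-nilpotent.** As $G$ is generated by involutions, Lemma 3.1 gives an epimorphism $\pi:G\to S_4$. Let $N$ be its kernel.

The product $|\pi(x)|\,|\pi(y)|$ is at least 12 and is divisible by 3. After interchanging colours, we may assume $|\pi(x)|=3$ and $|\pi(y)|=4$. The image is then a $(3,4)$-triple, so unique factorisation gives
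$$N=\langle x^3\rangle\langle y^4\rangle.$$
Also, $\pi(t)$ is a transposition. The pair $(\pi(x),\pi(t))$ is unique up to conjugacy, and a transposition inverts exactly two 4-cycles. So there are at most two possibilities for the image triple.

Let $O\le H$ be the normal 2-complement of $N$. Let $L$ be the normal closure of $H$ in $G$. By (5), $O\le Z(L)$.

*Step 1: $L/O$ is $A_4$ or $\mathrm{SL}_2(3)$.* The 2-group $N/O$ is generated by the images of $\xi$ and $\eta^4$. The element $u$ has odd order and fixes $\xi$. It therefore acts trivially on the Frattini quotient of $N/O$, and hence on $N/O$.

Since $H=\langle u\rangle O$, the group $L/O$ centralises $N/O$ and is generated by elements of order 3. It is thus a central extension of $A_4$ by a 2-group contained in its derived subgroup. The Schur multiplier of $A_4$ has order 2, with covering group $\mathrm{SL}_2(3)$. This proves the claim.

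*Step 2: $L/O\cong A_4$.* On the 2-group $G/L$, the sign character of $S_4$ sends $x,y,t$ to $1,-1,-1$. So $t$ is congruent to $y$ or $xy$ modulo $\Phi(G/L)$, and $G/L$ is generated by $x$ and $t$. As $yt$ has sign $1$, we can write
$$yt=wz,\qquad w\in L,\quad z\in\langle\xi\rangle\le N. \tag{6}$$
In particular, $y^2\in L$ and $z^2\in L$.

Suppose $L/O\cong\mathrm{SL}_2(3)$. Both $\pi(w)$ and $\pi(y^2)$ are involutions, so $w^2$ and $y^4$ both represent the central involution of $L/O$. Modulo $O$ we also have $1=(wz)^2=z^2w^2$. Hence
$$z^2y^4\in O\le\langle u\rangle\langle v\rangle.$$
Unique factorisation forces $z^2=1$. Then $w^2\in O$, a contradiction.

*Step 3: identifying the triple.* We now have $L\cap N=O$. Since $O$ is central in $L$ and has odd order, $L$ has a normal Sylow 2-subgroup $V\cong C_2^2$. Thus $V\trianglelefteq G$, $V\cap N=1$ and $L=VH$. It follows that $z^2=1$ and $\eta^2\in V$. So $n=4k$ with $k$ odd.

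Work in $G/V$, where the image of $H$ is normal. Both $\eta$ and $zt$ commute with $t$, and by (6) they agree modulo $H$. Since $C_H(t)=1$, we get $\eta=zt$. Hence $z$ inverts $v$.

By (5), $x^2=[t,x]$ centralises the image of $H$. If $k>1$, it follows that $z\notin\langle x^2\rangle$. Then $m_2=2$, $z=\xi$, and $x$ inverts $v$. Thus (4) holds, and in every case
$$G/V=\langle v\rangle\rtimes\langle x,t\rangle,\qquad v^x=v^t=v^{-1},\qquad y=vzt.$$
This group has order $2mk$. Together with its three marked elements, it is determined by $m,k,z$.

Finally, $G$ embeds in $G/V\times G/N$. There are therefore at most two triples for each $(m,k,z)$ satisfying (4). Family B supplies that many. ∎

**Recovering the Kwak–Kwon theorem.** No map in Family B has $m=n$. Interchanging colours takes $\mathcal A(h,\alpha)$ to $\mathcal A(h,2/\alpha)$. So the nonorientable regular embeddings of $K_{n,n}$ are exactly the maps $\mathcal A(h,\alpha)$ with $n=2h$ and $\alpha^2\equiv2\pmod h$. Counting the square roots of 2 gives their theorem.

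## 5. Proof of Theorem 1

### 5.1 Constructions

By Lemma 2.1, it suffices in each case to give a nonorientable triple or a twisted factorisation. We use the following observation.

*Doubling.* A nonorientable $(m,n)$-triple gives twisted factorisations $\langle x,t\rangle\cdot\langle y\rangle$ and $\langle x\rangle\cdot\langle y,t\rangle$, of types $(2m,n)$ and $(m,2n)$. Indeed, a common extension of the signs would kill $x$ and $y$ but not $t$.

**(a)** Let $E=\langle a,b\rangle$ and $F=\langle r,s\rangle$ be dihedral groups generated by involutions, with $|ab|=m$ and $|rs|=n/2$. Let $G\le E\times F$ consist of the pairs $(e,f)$ for which the number of letters $b$ in $e$ and the number of letters $s$ in $f$ have the same parity. Then $|G|=mn$. Put
$$A=\langle(a,1),(bab,r)\rangle,\qquad B=\langle(1,r),(b,s)\rangle.$$
Since $m/2$ and $n/2$ are even, these groups are dihedral of orders $m$ and $n$.

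Projection to $E$ maps $A$ injectively onto $\langle a,bab\rangle$, which does not contain $b$. It maps $B$ onto $\langle b\rangle$. So $G=AB$ is exact. The relation
$$(b,s)(a,1)(b,s)=(bab,r)(1,r)$$
equates a product of three reflections with a product of two. The factorisation is therefore twisted.

**(b)** Use Family A.

**(c)** Double $\mathcal A(h,1)$ to get a twisted factorisation $G=AB$ of type $(4h,2h)$ with $B$ cyclic. Since $\gcd(2h,k)=1$, the group $B\times C_k$ is cyclic. Then $G\times C_k=A(B\times C_k)$ is twisted of type $(4h,2hk)$.

**(d), and (e) when $16\nmid m$.** Use Family B with colours interchanged, together with doubling.

**(e) with $m=16k$, $k$ odd.** Let $Q=\langle e_1,e_2,e_3\rangle$ be the group of order 16 generated by the Pauli matrices, so that $e_i^2=1$ and $e_ie_j=-e_je_i$ for $i\ne j$. Let $D=\langle c,s\rangle$ be dihedral of order $n$, with $|c|=n/2$. Let $c$ permute the $e_i$ cyclically, and let $s$ interchange $e_1,e_2$ and fix $e_3$. Form
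$$G=\langle a\rangle\rtimes(Q\rtimes D),\qquad |a|=k,$$
where $s$ and the $e_i$ invert $a$, and $c$ centralises it.

The element $e_1s$ has order 8. The element $\zeta=e_1e_2e_3$ is centralised by $c$ and inverted by $s$. So
$$A=\langle ae_1,s\rangle=\langle a\rangle\langle e_1,e_2\rangle\langle s\rangle,\qquad B=\langle c,\zeta s\rangle$$
are dihedral of orders $16k$ and $n$.

Projection to $D$ shows that $A\cap B\le\langle\zeta s\rangle$. Since $\zeta\notin A$, the factorisation $G=AB$ is exact. An extension of $\omega_A$ sends $s$ and the three conjugate elements $e_i$ to $-1$. It therefore sends the reflection $\zeta s$ of $B$ to $+1$. The factorisation is twisted.

### 5.2 Necessity

Take a nonorientable edge-transitive embedding of $K_{m,n}$, with colour-preserving automorphism group $G$.

If $G$ is not edge-transitive, then some automorphism interchanges the colours, so $m=n$. The $n^2$ edges form two $G$-orbits of equal size. Thus $n$ is even, and (a) or (b) holds.

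If $|G|=2mn$, Theorem 2 gives (a), (b), (d) or (e).

So let $G=AB$ be twisted of type $(m,n)$. If (a) fails, we may assume $4\nmid n$.

**Case I: $G$ is 2-nilpotent.** Here $G=H\rtimes P$, so no homomorphism $P\to\{\pm1\}$ extends the signs of both $A_2$ and $B_2$. Hence $|B_2|=2$, $P=A_2\rtimes B_2$, and $B_2$ does not normalise $\langle\xi\rangle$.

The subgroup $\langle\xi\rangle$ is characteristic in $A_2$ unless $A_2\cong C_2^2$. So $P\cong D_8$, and its central involution is a reflection of $A$. In particular, $m=4h$ and $n=2h'$ with $h,h'$ odd.

Let $p$ be a prime dividing $h$. The central involution of $P$ negates the nonzero image of $u_p$ in $W_p(H)$. Thus the nonabelian group $P$ acts faithfully on $W_p(H)$. By Maschke's theorem, this module is irreducible of dimension 2.

By (F4), the elements of order dividing $\min(|u_p|,|v_p|)$ form a characteristic subgroup of the $p$-factor of $H$. Its image in $W_p(H)$ is nonzero, so it is the whole factor. Hence $|u_p|=|v_p|$ for every $p\mid h$. This is (c).

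**Case II: $G$ is not 2-nilpotent.** By Lemma 3.1 there is an epimorphism $\pi$ from $G$ onto $A_4$ or $S_4$. Let $N$ be its kernel, and let $V$ be the normal four-group of the image.

One of $\pi(A),\pi(B)$ has order divisible by 3, and so fixes one of the four points. The other must be transitive. Since $4\nmid n$, we obtain
$$4\mid m,\qquad 3\mid n,\qquad \pi(A)\in\{C_4,V,D_8\}.$$
In each case $|\pi(X)\cap V|=2$.

Put $Q=P\cap\pi^{-1}(V)$, so that $|P:Q|\le2$. By the Frattini argument, some 3-element $c$ normalises $Q$ and permutes the three involutions of $\pi(Q)=V$ cyclically.

*Suppose $n$ is odd.* Then $P=A_2$. So $Q$ is a cyclic or dihedral 2-group with a nontrivial automorphism of odd order, which forces $Q\cong C_2^2$. Thus $m_2\in\{4,8\}$ and $N$ has odd order. Hence $N=\langle u\rangle\langle y^3\rangle$.

Suppose a prime $p$ divides $|u|$. The three involutions of $Q$ are conjugate and have product 1, so they all have determinant 1 on $W_p(N)$. This module has dimension at most 2. They therefore act as scalars, and by conjugacy as the same scalar. But one of them is a rotation of $A$ and fixes $u_p$, while the other two invert it. This is a contradiction. So $u=1$, and (d) holds.

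*Suppose $n\equiv2\pmod4$.* To obtain (e), we must exclude $32\mid m$. Assume that $32\mid m$.

Since $|P:A_2|=2$ and $\langle\xi\rangle$ is characteristic in $A_2$, the cyclic group $Q\cap X=\langle w\rangle$ is normal in $Q$. We have $|w|\ge m_2/4\ge8$ and $\pi(w)\ne1$. Put $Z=\langle w^2\rangle=\langle w\rangle\cap N$.

- If $A$ is cyclic, then $|Q:Z|\le4$, so $Z=Q\cap N$.
- If $A$ is dihedral, then $|Q:\langle w\rangle|\le4$, so $Q'\le\langle w\rangle\cap N=Z$. Since $V\le\pi(A_2)$, the group $Q$ contains a reflection of $A$. Hence $Q'=Z$, and $C_Q(Z)\ne Q$.

In both cases $c$ normalises the cyclic 2-group $Z$, and therefore centralises it. In both cases $E=C_Q(Z)$ is $c$-invariant and satisfies $|E:Z|\le4$.

As $w\in E$, we have $\pi(E)=V$ and $E\cap N=Z$. Thus $E$ is a central extension of a four-group, and $|E'|\le2$.

Consider $g=w^{-1}w^c$. Then $g^2\in w^{-2}(w^2)^cE'=E'$, so $g^4=1$. On the other hand, $\pi(g)=\pi(w^{c^2})$, so $g\in(wZ)^{c^2}$. Every element of $wZ$ generates $\langle w\rangle$, and so has order at least 8. This contradiction proves (e). ∎

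## 6. Proof of Theorem 3

Suppose a nonorientable embedding of $K_{n,n}$ is arc-transitive but not regular. Its colour-preserving group $G$ is then regular on edges. By Lemma 2.1, we have a twisted factorisation $G=AB$.

The automorphism $\sigma$ reversing the base edge satisfies $\sigma^2=1$. Conjugation by $\sigma$ interchanges $A$ and $B$ and preserves signs. Both factors are dihedral, since otherwise both signs would be trivial. We may take $y=x^\sigma$.

**Case I: $G$ is 2-nilpotent.** Passing to $G/H$, we may assume that $G$ is a 2-group. If $|A|=2$, then $G=A\times B$ is not twisted. So $|A|\ge4$.

Consider the epimorphism
$$A/\Phi(A)\times B/\Phi(B)\longrightarrow G/\Phi(G),\qquad (a,b)\mapsto ab.$$
Its domain has order 16. Since the factorisation is twisted, its kernel contains an element $(a,b)$ with $\omega_A(a)\omega_B(b)=-1$. The kernel also contains $(b^\sigma,a^\sigma)$. These two elements are distinct, because $\omega_A(b^\sigma)=\omega_B(b)\ne\omega_A(a)$. Hence $|G/\Phi(G)|\le4$.

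Since $G$ is generated by involutions, it is generated by two of them, and so is dihedral. Every subgroup of order at least 4 then contains the involution of the rotation subgroup of $G$. This contradicts $A\cap B=1$.

**Case II: $G$ is not 2-nilpotent.** Lemma 3.1 gives an epimorphism $\pi:G\to S_4$. As in Section 5, and using the symmetry between $A$ and $B$, we may assume that $\pi(B)\cong S_3$ and that $\pi(A)$ is the normal four-group or $D_8$. Thus $|\pi(y)|=3$ and $d=|\pi(x)|\in\{2,4\}$.

Define a homomorphism $G\to S_4\times S_4$ by
$$g\mapsto\hat g=(\pi(g),\pi(g^\sigma)).$$
Then $\hat x=(\pi(x),\pi(y))$ and $\hat y=(\pi(y),\pi(x))$. The conjugates of $\hat x^4$ and $\hat y^4$ generate $A_4\times A_4$. The image $\hat G$ projects onto $S_4$, so $|\hat G|\ge288$. Since $|\hat A|,|\hat B|\le6d$, we must have $d=4$.

The parities of the coordinates of $\hat x$ and $\hat y$ now show that $\hat G=S_4\times S_4$. Comparing orders gives $\hat A\cap\hat B=1$.

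However, $\pi(A)\cap\pi(B)$ has order $8\cdot6/24=2$, and is generated by a transposition $\theta$. Fix a reflection $s\in A$. The equation $\pi(x^is)=\theta$ holds for one residue class of $i$ modulo 4. The equation $\pi((x^is)^\sigma)=\theta$ holds for one residue class modulo 3. Choose $i$ satisfying both. Then $x^is\in A$ and $(x^is)^\sigma\in B$ both map to $(\theta,\theta)\ne1$, a contradiction. ∎

## 7. Proof of Theorem 4

Take any regular embedding of the complete multipartite graph with $r\ge3$ parts of size $n\ge2$. Fix an edge $\nu\nu'$. The automorphism group is $\Gamma=\langle a,t,\ell\rangle$, where $a$ is a one-step rotation about $\nu$, $t$ is the reflection along the edge, and $\ell$ is the reflection reversing the edge. Thus
$$|a|=(r-1)n,\qquad a^t=a^{-1},\qquad \ell t=t\ell.$$
The marked group determines the map. The map is orientable exactly when there is a homomorphism sending $a,t,\ell$ to $1,-1,-1$. Replacing $\ell$ by $\ell t$ gives the Petrie dual.

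Let $K$ be the kernel of the action on the parts. The rotation $a$ permutes cyclically the $r-1$ parts not containing $\nu$. So $x=a^{r-1}$ lies in $K$, and $\langle x\rangle$ is regular on each of those parts. Put $y=x^\ell$. Then $K=K_\nu\langle y\rangle$ is exact, and $t$ inverts $x$ and $y$.

**The case $r\ge4$.** A reflection fixing $\nu$ acts on the other parts as $i\mapsto j-i$ modulo $r-1$, so it is not in $K$. Thus $K_\nu=\langle x\rangle$. By arc-transitivity, $K$ is the exact product of the cyclic stabilisers of any two adjacent vertices.

Choose a prime $p\mid n$. Each vertex stabiliser determines a line in the plane $W_p(K)$, and vertices in different parts determine different lines. But $t$ acts on this plane as $-1$ and fixes every line. So $t\in K$, a contradiction.

**The case $r=3$.** Now $(K;x,y,t)$ is an $(n,n)$-triple, and $t^a=tx$.

If this triple were nonorientable, it would belong to Family A. There $t\in K'$ and $x\notin K'$, contrary to $t^a=tx$. Hence $J=\langle x\rangle\langle y\rangle$ is a subgroup of index 2 in $K$.

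The group $\Gamma/K\cong S_3$ acts on $K/K'$, with $a$ and $\ell$ as distinct transpositions. Since $\ell$ fixes $t$, the element $a$ fixes $t^{a\ell}=ty$ modulo $K'$. Hence $y^a\in x^{-1}yK'\subseteq J$, and so $J\trianglelefteq\Gamma$.

The element $t$ is central in $\Gamma/J$, and $(a\ell)^3\in K$. So exactly one $b\in\{\ell,\ell t\}$ satisfies $(ab)^3\in J$. Replacing $y$ by its inverse if necessary, assume $y=x^b$.

*The group $J$ is abelian.* The proof of (5) shows that $t$ inverts the normal 2-complement $H$ of $J$. So does $t^a$. Thus $x=t^{-1}t^a$ and its conjugate $y$ centralise $H$, and $J=H\times T$ for a 2-group $T$.

Put $g=ab$, which permutes the three parts cyclically. By arc-transitivity, $T$ is the exact product of any two of $\langle\xi\rangle$, $\langle\xi^g\rangle$ and $\langle\xi^{g^2}\rangle$.

In an exact product $\langle e\rangle\langle f\rangle$ of nontrivial cyclic 2-groups, the elements $e,f$ form a basis modulo the Frattini subgroup. That subgroup is therefore $\langle e^2\rangle\langle f^2\rangle$. Applying this repeatedly, each factor of the Frattini series of $T$ is a four-group whose involutions are permuted cyclically by $g$.

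By the Jordan–Hölder theorem for groups with operators, $T$ has no characteristic section of order 2. If the 2-generator group $T$ were nonabelian, $T'/\Phi(T')[T',T]$ would be such a section. Thus $J\cong\mathbb Z_n^2$.

*The remaining relations.* Since $(ab)^3\in J$, the elements $a,b$ act on $J$ through $S_3$. Hence $b$ fixes $y^a=x^{ba}$, and so $y^a=(xy)^\gamma$ for some $\gamma$. Applying $a$ again gives $y=x^{\gamma+\gamma^2}y^{\gamma^2}$. Therefore $\gamma=-1$.

The element $(ab)^3\in J$ is inverted by $t$. It is also inverted by $tb$, because $(ab)^{tb}=(ab)^{-1}$. So it is fixed by $b$ and by $ab$, and hence by $a$. The elements of $J$ fixed by $b$ are the $(xy)^i$, and $a$ sends $(xy)^i$ to $y^{-i}$. Thus $(ab)^3=1$.

With $x=a^2$ and $y=x^b$, we have proved
$$a^{2n}=b^2=t^2=(at)^2=(bt)^2=(ab)^3=[x,y]=xyy^a=1.$$
In the group defined by these relations, $\langle x,y\rangle$ is normal, has order at most $n^2$, and has index at most 12. Since $|\Gamma|=12n^2$, the relations define $\Gamma$.

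There are therefore at most two regular embeddings, and they are Petrie duals. The one with $\ell=bt$ is orientable, by the presentation. The one with $\ell=b$ is nonorientable, because $(a\ell)^3=1$.

Both exist. On the Fermat curve $z_0^n+z_1^n+z_2^n=0$, take the points for which $[z_0^n:z_1^n:z_2^n]$ is real, and let the vertices be the points with a zero coordinate. This is the classical orientable triangular embedding of $K_{n,n,n}$. Coordinate permutations, multiplication of coordinates by $n$th roots of unity, and complex conjugation give $12n^2$ automorphisms, so it is regular. Its Petrie dual is the unique nonorientable regular embedding. ∎
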